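\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bW}{\overline W}
\DeclareMathOperator{\ad}{ad}
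\DeclareMathOperator{\der}{der}

\begin{document}

\title[Supertranslation algebras of arbitrary spin]
{Maximal transitive prolongations of supertranslation algebras of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m=V\oplus W$ be a graded Lie superalgebra with even part $\m_{-2}=V$, odd part $\m_{-1}=W$ and a surjective non-degenerate bracket $S^2W\to V$. Altomani and Santi determined its maximal transitive prolongation $\g$ when $W$ is a Clifford module. We assume only that $\g_0$ acts irreducibly on $V$. We list all such $\m$ for which $\g$ is infinite-dimensional and, more generally, all those with $[V,[V,\g]]\neq0$. When $W$ has no invariant abelian subspace, we list all those with $\g_1\neq0$. We also give a necessary and sufficient condition for the prolongation of an arbitrary fundamental Lie superalgebra to be finite-dimensional. It replaces Tanaka's criterion, which fails for superalgebras.
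\end{abstract}
\maketitle

\section{Introduction}

Superconformal algebras were classified by Nahm \cite{Nahm}. Altomani and Santi \cite{AS} later recovered them as Tanaka prolongations of algebras of translations and spinorial supercharges. This paper studies the same prolongations when the supercharges are not required to be spinors.

\subsubsection*{Supertranslation algebras}
We work over $\C$ and, as in \cite{HRSW}, use the following term in a wide sense.

\begin{definition}
A \emph{supertranslation algebra} is a finite-dimensional graded Lie superalgebra $\m=V\oplus W$ with $\m_{\bar0}=\m_{-2}=V\neq0$ and $\m_{\bar1}=\m_{-1}=W$, such that $[W,W]=V$ and no non-zero element of $W$ is central. We set $D=\dim V$.
\end{definition}

If $W$ is any $\so(V)$-module and the bracket is equivariant, then $\m\rtimes\so(V)$ is a super-Poincar\'e algebra whose supercharges have arbitrary spin.

A finite-dimensional negatively graded Lie superalgebra $\m$ is \emph{fundamental} if $\m_{-1}$ generates it. A \emph{transitive prolongation} of $\m$ is a graded Lie superalgebra with negative part $\m$ in which no non-zero element of degree $\geq0$ commutes with $\m_{-1}$. All of them embed in the \emph{maximal} one, $\g=\bigoplus\g_k$ \cite{T}. Its component $\g_0$ is the Lie algebra of the group $G_0$ of graded automorphisms of $\m$.

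The main theorem of \cite{AS} treats the case where $W$ is a sum of $N$ irreducible Clifford modules and the bracket comes from an admissible bilinear form. For $D\geq3$ it says that $\g$ is finite-dimensional, and that $\g_1=0$ unless $\g$ is $\osp(N|4)$, $\mathfrak{pgl}(4|N)$ or $\mathfrak{ab}(3)=F(4)$.

\subsubsection*{Maximal transitive prolongations}
As observed in \cite[Remark 2.5]{AS}, Tanaka's finiteness criterion is false for superalgebras. Our first result is a criterion valid for every depth and every distribution of parities.

\begin{theorem}\label{crit}
The maximal transitive prolongation of a fundamental Lie superalgebra $\m$ is infinite-dimensional if and only if there are a non-trivial finite-dimensional irreducible $\m$-module $\Sigma$ and a non-zero even linear map $\Phi\colon\Sigma\to\m$ such that
\begin{equation}\label{gen}
\Phi(a\sigma)-[a,\Phi(\sigma)]\in\m_{-1}\qquad\text{for all }a\in\m_{-1},\ \sigma\in\Sigma .
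\end{equation}
\end{theorem}

We return to supertranslation algebras. For $D=1$ the prolongation is the contact superalgebra $K(1|N)$ \cite{AS}, so let $D\geq2$.

\begin{definition}
Let $\m'=V\oplus W'$ be a supertranslation algebra, or let $W'=0$. For $U=\C^n$, the \emph{jet extension} $\m'\langle n\rangle$ has even part $V$ and odd part $W'\oplus U\oplus(U^*\otimes V)$. Its only new brackets are $[u,\lambda\otimes v]=\lambda(u)v$. A supertranslation algebra is \emph{reduced} if it is not a jet extension with $n\geq1$.
\end{definition}

Our \textbf{main result} is the following.

\begin{theorem}\label{main}
Let $\m=V\oplus W$ be a supertranslation algebra with $D\geq2$ such that $\g_0$ acts irreducibly on $V$.
\begin{enumerate}
\item[(a)] We have $\m\simeq\m'\langle n\rangle$, where $\m'=V$ or $\m'$ is reduced. In the first case $\g=W(D|n)$. In the second, $\g=(\g'\otimes\Lambda(n))\rtimes W(n)$, where $\g'$ is the maximal transitive prolongation of $\m'$, and $\g'_0$ acts irreducibly on $V$.
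\item[(b)] If $\m$ is reduced, exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\g_k=0$ for all $k\geq1$;
\item[(ii)] $\m$ and $\g$ are listed in Table \ref{tab};
\item[(iii)] $\g$ is finite-dimensional, $\g_1\neq0$, $[V,[V,\g]]=0$, and $W$ contains a non-zero abelian $G_0$-submodule.
\end{enumerate}
\item[(c)] Every $\m$ in Table \ref{tab} is reduced and has the maximal transitive prolongation shown there.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\g$&$V$&$W$&range ($N\geq1$)\\ \hline\hline
1&$\mathfrak{pgl}(a+b|N)$&$A\otimes B$&$A\otimes\C^N\oplus(\C^N)^*\otimes B$&$a\geq b\geq2$\\
2&$\osp(N|2a)$&$S^2A$&$A\otimes\C^N$&$a\geq2$\\
3&$\osp(2a|2N)$&$\Lambda^2A$&$A\otimes\C^{2N}$&$a\geq3$, $(a,N)\neq(3,1)$\\
4&$\mathfrak{ab}(3)$&$\C^5$&$\bS\otimes\C^2$&\\
5&$\mathfrak{pe}(D+1)$&$\C^D$&$V^*\oplus S^2V$&$D\geq2$\\
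6&$\der S(D+1)$&$\C^D$&$V\oplus\fsl(V)$&$D\geq3$\\ \hline
7&$\der S(4)$&$\C^{10}$&$\C^{20}$&\\
8&$(\ff\otimes\Lambda(2))\rtimes W(2)_{\geq0}$&$\ff$&$\ff\otimes\C^2$&$\ff\not\simeq\fsl(2)$\\ \hline
9&$HO(D|D)\rtimes\C E$&$\C^D$&$V^*\oplus\Lambda^2V$&$D\geq4$\\
10&$E(3|6)$&$\Lambda^2\C^3$&$\C^3\otimes\C^2$&\\
11&$E(5|10)\rtimes\C E$&$\Lambda^4\C^5$&$\Lambda^2\C^5$&\\ \hline
\end{tabular}
\medskip
\caption{Rows 1--8 are finite-dimensional and rows 9--11 are not. One has $[V,[V,\g]]=0$ only in rows 7 and 8.}\label{tab}
\end{table}

In the table $A=\C^a$, $B=\C^b$, $\bS$ is the spinor module and $\ff$ is a simple Lie algebra. In rows 1, 5, 6 and 9 the two summands of $W$ are abelian and are paired by contraction. Rows 7 and 8 are graded by giving degree $-1$ to each Grassmann generator; in row 7 both $V$ and $W$ are irreducible under $\fsl(4)$. The remaining brackets are the natural products, using a non-degenerate symmetric form on $\C^N$ in row 2 and a symplectic form on the second factor in rows 3, 4 and 10.

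\begin{corollary}\label{corinf}
Under the hypotheses of Theorem \ref{main}, $\g$ is infinite-dimensional if and only if $\m'=V$ or $\m'$ belongs to one of rows 9--11.
\end{corollary}

Since $\so(V)$ is irreducible on $V$ for $D\geq3$, this decides finite-dimensionality for super-Poincar\'e algebras of every spin. The next consequence makes no assumption on $V$. It therefore also covers polyvector extensions of algebras with an irreducible spinor module.

\begin{corollary}\label{corW}
Let $\m$ be a supertranslation algebra such that $\g_0$ acts irreducibly on $W$. Then $\g_1=0$, unless $D=1$ or $\m$ belongs to one of rows 2, 3, 4, 7, 8, 10, 11.
\end{corollary}

Finally we recover the classification of \cite{AS} for $D\geq 3$, together with all chiral cases.

\begin{corollary}\label{corspin}
Let $D\geq3$, let $W$ be any sum of spinor or semi-spinor modules of $\so(V)$, and let the bracket be equivariant and non-degenerate. Then $\g_1=0$, except in the following cases:
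\begin{itemize}
\item[--] $D=3$, $W=\bS\otimes\C^N$ and $\g=\osp(N|4)$;
\item[--] $D=4$, $W=\bS\otimes\C^N$ and $\g=\mathfrak{pgl}(4|N)$;
\item[--] $D=5$, $W=\bS\otimes\C^2$ and $\g=\mathfrak{ab}(3)$;
\item[--] $D=6$, $W=\bS^\pm\otimes\C^{2N}$ and $\g=\osp(8|2N)$.
\end{itemize}
\end{corollary}

We do not compute $\g$ in case (iii). Example \ref{wild} shows that a list of all $\m$ with $\g_1\neq0$ would involve every reduced algebra with irreducible $V$ of dimension at least four.

\subsubsection*{Related work}
The analysis of the minimal ideal in Section \ref{secfd} follows the strategy of \cite{AS}, and uses the description of graded semisimple superalgebras by Alekseevsky and Santi \cite{AlS}. The answer in Corollary \ref{corspin} is the expected one, cf.\ \cite{Nahm,Shn,HRSW}.

The simple superalgebras in Table \ref{tab} are all known; the point here is that the list is complete. Infinite-dimensional graded superalgebras with irreducible $\g_{-1}$ are treated in \cite{K98,CK,Sh}, and Krutov, Leites and Shchepochkina \cite{KLS} list the corresponding distributions with simple symmetry superalgebra. We assume neither simplicity of $\g$ nor irreducibility of $\g_{-1}$. Unlike \cite{AS}, we do not use the classification in \cite{K98}. The Lie algebra counterparts of our results are discussed in Section \ref{seccomp}.

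\subsubsection*{Structure of the paper}
Section \ref{secprel} contains three general facts on prolongations. In Section \ref{secinf} we prove Theorem \ref{crit} and find the infinite-dimensional cases. Section \ref{secfd} deals with the finite-dimensional ones, and Section \ref{secclass} completes the proofs.

\subsubsection*{Notations}
Modules over superalgebras are $\mathbb Z_2$-graded; the symbols $S^k$ and $\Lambda^k$ ignore parity. The Grassmann algebra on $\xi_1,\dots,\xi_n$ is $\Lambda(n)$, $W(n)=\der\Lambda(n)$, and $W(D|n)$ consists of the polynomial vector fields on $\C^{D|n}$. Other simple superalgebras are named as in \cite{AS,K98}. We denote the grading element by $E$, and the kernel and image of $\g_0\to\gl(V)$ by $\h_0$ and $\bar\g_0$. For $p\in V^*$ we put $\Gamma_p(w,w')=p([w,w'])$. We also regard $\Gamma_p$ as a map $W\to W^*$, with kernel $K_p$.

\section{Preliminary results}\label{secprel}

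Let $\hat\g=\prod_k\g_k$ and let $\pi\colon\hat\g\to\m$ be the projection.

\begin{lemma}\label{ext}
Let $\m$ be fundamental and let $\Sigma$ be an $\m$-module. Then $F\mapsto\pi\circ F$ is a bijection from the even $\m$-homomorphisms $\Sigma\to\hat\g$ onto the even linear maps $\Sigma\to\m$ satisfying \eqref{gen}.
\end{lemma}

\begin{proof}
For $a\in\m_{-1}$ and $X\in\hat\g$ we have $\pi[a,X]-[a,\pi X]=[a,X_0]\in\m_{-1}$, so $\pi\circ F$ satisfies \eqref{gen}. By transitivity $\ker\pi$ contains no non-zero $\m$-submodule. This gives injectivity.

Let $k\geq0$. For an even map $\Phi\colon\Sigma\to\g_{<k}$ put $B_\sigma(a)=\Phi(a\sigma)-[a,\Phi(\sigma)]$. Suppose that $B_\sigma(\m_{-1})\subset\g_{\geq k-1}$ for all $\sigma$; for $k=0$ this is \eqref{gen}. The identity
\[
B_\sigma([a,b])=B_{b\sigma}(a)+[a,B_\sigma(b)]-(-1)^{|a||b|}\big(B_{a\sigma}(b)+[b,B_\sigma(a)]\big)
\]
gives $B_\sigma(\m_{-j})\subset\g_{\geq k-j}$ by induction on $j$. It then shows that the part $c_\sigma\colon\m\to\g$ of $B_\sigma$ of degree $k$ satisfies
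\[
c_\sigma([a,b])=[a,c_\sigma(b)]-(-1)^{|a||b|}[b,c_\sigma(a)].
\]
By Tanaka's construction of $\g_k$, there is a unique $X_\sigma\in\g_k$ with $c_\sigma=[\,\cdot\,,X_\sigma]$. The map $\sigma\mapsto\Phi(\sigma)+X_\sigma$ satisfies our assumption with $k+1$ in place of $k$. In the limit we obtain a map $\Sigma\to\hat\g$ that commutes with $\m_{-1}$, and hence with $\m$.
\end{proof}

For a supertranslation algebra we use $\ad$ to embed $W$ in $W^*\otimes V$, and define
\[
R_v=\{\lambda\in W^*\mid\lambda\otimes v\in\ad W\},\qquad R=\bigcap_{v\in V}R_v .
\]
The space $R$ is a $G_0$-submodule of $W^*$.

\begin{proposition}\label{jet}
Theorem \ref{main}(a) holds with $n=\dim R$. Moreover, $\m$ is reduced if and only if $R=0$, and otherwise $W$ contains a non-zero abelian $G_0$-submodule.
\end{proposition}

\begin{proof}
For $\lambda\in R$ and $v\in V$ let $\lambda v\in W$ be the element with $[\lambda v,w]=\lambda(w)v$. These elements span a $G_0$-submodule $RV\simeq R\otimes V$. Symmetry of the bracket gives $\lambda(\mu v')v=\mu(\lambda v)v'$. Taking $v,v'$ independent, we see that $RV$ lies in the annihilator $R^\perp\subset W$. In particular it is abelian.

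Choose complements $R^\perp=W'\oplus RV$ and $W=U\oplus R^\perp$, so that $R=U^*$. For each $w\in W$ there is a unique $\rho(w)\in RV$ with $[\rho(w),u]=[w,u]$ for all $u\in U$. Replace $W'$ by $(1-\rho)W'$ and $U$ by $(1-\frac12\rho)U$. Then $[W',U]=[U,U]=0$, so $\m=\m'\langle n\rangle$ with $\m'=V\oplus W'$.

The bracket of $W'$ is non-degenerate. Any element of $R(\m')$, extended by zero, lies in $R$ and vanishes on $U$; hence $R(\m')=0$. Since $U^*\subset R$ in every jet extension, being reduced is equivalent to $R=0$. The algebra $\g_0$ acts by derivations on $\m'\simeq V\oplus R^\perp/RV$. By irreducibility, $[W',W']=V$ unless $W'=0$.

Give degree $2$ to the even coordinates and degree $1$ to the odd ones. The superalgebras in (a) are then transitive prolongations of $\m$, so it is enough to bound $\g$ from above.

\smallskip\noindent\emph{Claim. If $X\in\g_k$, $k\geq0$, commutes with $V\oplus U\oplus W'$, then $X=0$.}
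For $y\in RV$, the element $[X,y]$ also commutes with $V\oplus U\oplus W'$. If $k=0$, it lies in $RV$ and commutes with $U$, so it vanishes. If $k>0$, it vanishes by induction. Transitivity now gives $X=0$.

\smallskip
Let $\fa\subset\m$ be a graded abelian subalgebra with centralizer $\g^\fa$, and choose a graded projection $\varpi\colon\g\to\g^\fa$. Since $\fa$ acts locally nilpotently, $X\mapsto(u\mapsto\varpi(uX))$ is a graded injection
\[
\g\longrightarrow\mathcal U(\fa)^*\otimes\g^\fa ,
\]
where $\mathcal U(\fa)^*$ is the graded dual of the enveloping algebra.

If $W'=0$, take $\fa=V\oplus U$. The claim gives $\g^\fa=\fa$, so the target has the graded dimension of $W(D|n)$. If $W'\neq0$, take $\fa=U$. The claim and the inclusion $[\g_0,W']\subset R^\perp$ show that $\g^U/U$ is a transitive prolongation of $\m'$. The target is therefore no larger than $\Lambda(n)\otimes(\g'\oplus U)$, as required.
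\end{proof}

\begin{lemma}\label{vert}
Let $\m$ be a supertranslation algebra with $W$ completely reducible under $\g_0$. If $\g_1\neq0$ and $[\g_1,V]=0$, then $W$ has a $\g_0$-submodule $M$ with $\dim[M,W]=1$.
\end{lemma}

\begin{proof}
The algebra $\g_0$ is reductive, and $W$ is completely reducible under its ideal $\h_0$. Take $0\neq X\in\g_1$ and put $X_a=[X,a]\in\h_0$ for $a\in W$. Then $X_ab+X_ba=[X,[a,b]]=0$.

Write $W=M\oplus M'$ as an $\h_0$-module, with $M$ irreducible and $X_aM\neq0$ for some $a$. For $b\in M$ and $b'\in M'$ we have $X_{b'}b=-X_bb'\in M\cap M'=0$. So we may take $a\in M$, and then $X_aM'=0$. It follows that $M'$ contains no copy of $M$ or of $M^*$. Thus $M$ is $\g_0$-stable and $[M,M']=0$. By Schur's lemma $\dim[M,M]\leq1$, and equality holds by non-degeneracy.
\end{proof}

\section{Finite-dimensionality}\label{secinf}

\subsection{The criterion}
The next lemma is a version of the reduction modulo commutators in \cite[\S11]{T}; see also \cite{DZ}.

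\begin{lemma}\label{char}
Let $\n$ be a finite-dimensional negatively graded Lie algebra. Every infinite-dimensional finitely generated graded $\n$-module $M$ has a non-trivial one-dimensional quotient.
\end{lemma}

\begin{proof}
If $\n$ is abelian, take a non-zero point in the support of $M$. Otherwise choose a non-zero homogeneous central element $z\in[\n,\n]$. Suppose that $M/zM$ is finite-dimensional. By the graded Nakayama lemma $M$ is finitely generated over $\C[z]$, necessarily of positive rank. So $M/(z-1)M$ is a non-zero finite-dimensional module on which $z$ acts as the identity. This is impossible, since $z$ has trace zero. Hence $M/zM$ is infinite-dimensional, and we conclude by induction on $\dim\n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemma \ref{ext}, the condition says that $\hat\g$ has a non-trivial finite-dimensional irreducible $\m$-submodule. If $\dim\g<\infty$ there is none, because $\m$ acts nilpotently.

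Let $\dim\g=\infty$. By transitivity, the $\m$-module $M=\bigoplus\g_k^*$ is generated by $\m^*$. By the Poincar\'e--Birkhoff--Witt theorem it is finitely generated over $\m_{\bar0}$. Lemma \ref{char} gives an $\m_{\bar0}$-eigenvector $X\in M^*=\hat\g$ with a character $p\neq0$. We may take $X$ of pure parity. The module $\mathcal U(\m)X$ is finite-dimensional. Since $\m_{\bar0}$ acts nilpotently on $\Lambda(\m_{\bar1})$, all its composition factors over $\m_{\bar0}$ have character $p$. Any irreducible submodule is therefore non-trivial.
\end{proof}

Now let $\m$ be a supertranslation algebra. Then $V$ acts on $\Sigma$ through some $0\neq p\in V^*$, and $\Sigma$ is an irreducible module over the Clifford algebra of $\bW=W/K_p$, with relations $ww'+w'w=\Gamma_p(w,w')$. The map $\Phi$ is a pair $\phi\colon\Sigma_{\bar0}\to V$, $\psi\colon\Sigma_{\bar1}\to W$, and \eqref{gen} reads
\begin{equation}\label{wave}
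[w,\psi(\sigma)]=\phi(w\sigma)\qquad(w\in W,\ \sigma\in\Sigma_{\bar1}).
\end{equation}
We call such a pair a \emph{solution at $p$}. By non-degeneracy it is determined by $\phi$.

For $\sigma\in\Sigma_{\bar0}$, the element $X=F(\sigma)$ given by Lemma \ref{ext} satisfies $[v,X]=p(v)X$ for all $v\in V$. The component of degree $-2$ of this equation gives
\begin{equation}\label{rk1}
p\otimes\phi(\sigma)\in\bar\g_0 .
\end{equation}
For $q\in V^*$ put $\chi_q=q\circ\phi\in\Sigma_{\bar0}^*$. We let $W$ act on $\Sigma^*$ from the right. By \eqref{wave},
\begin{equation}\label{rel}
\Gamma_p(w)=\Gamma_q(w')\quad\Longrightarrow\quad\chi_pw=\chi_qw' .
\end{equation}

\subsection{The infinite-dimensional cases}

\begin{theorem}\label{inf}
Let $\m$ be reduced, with $D\geq2$ and $\g_0$ irreducible on $V$. If $\dim\g=\infty$, then $\m$ belongs to one of rows 9--11 of Table \ref{tab}.
\end{theorem}

\begin{proof}
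Fix a non-zero solution at $p$. An irreducible subalgebra of $\gl(V)$ containing an element of rank one is $\fsl(V)$, $\gl(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{csp}(V)$ \cite{GQS}. By \eqref{rk1}, $\bar\g_0$ is $\gl(V)$ or $\mathfrak{csp}(V)$. So $G_0$ is transitive on non-zero vectors and on non-zero covectors, and all $\Gamma_q$ with $q\neq0$ have the same rank $r>0$. We identify $\bW$ with $\Gamma_p(W)\subset W^*$.

Let $p,q$ be independent. We use Kronecker's normal form for symmetric pencils \cite[Ch.~XII]{Gant}. Since the rank is constant, $W$ splits into blocks that are mutually orthogonal for $\Gamma_p$ and $\Gamma_q$. Each block has a basis $a_0,\dots,a_\ell,b_1,\dots,b_\ell$, $\ell\geq0$, whose only non-zero products are
\[
\Gamma_p(a_i,b_i)=\Gamma_q(a_{i-1},b_i)=1\qquad(1\leq i\leq\ell).
\]
The space $T(p,q)=\Gamma_q(K_p)$ is the isotropic subspace of $\bW$ spanned by the vectors $a_1$ of the various blocks. Its dimension is at most $r/2$, with equality exactly when $\ell\leq1$ in every block. In that case $T(p,q)=T(q,p)$. Directly from the definitions,
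\begin{equation}\label{RT}
R_v\subset T(p,q)\qquad\text{if }p(v)=0\neq q(v).
\end{equation}

\smallskip\noindent\emph{Claim I. If $(\chi_p,\chi_q)\neq(0,0)$, then $T(p,q)$ is maximal isotropic, and $\chi_p,\chi_q$ lie on the line of pure spinors that it annihilates.}

In each block with $\ell\geq1$, \eqref{rel} gives
\[
\chi_pa_i=\chi_qa_{i-1}\ \ (1\leq i\leq\ell),\qquad\chi_qa_\ell=0,\qquad\chi_pb_i=\chi_qb_{i+1}\ \ (1\leq i<\ell).
\]
Since $a_0\in K_p$ acts as zero, $\chi_pa_1=0$. If $\ell\geq2$, then
\[
\chi_p=\chi_pb_1a_1=\chi_qb_2a_1=-\chi_qa_1b_2=-\chi_pa_2b_2 .
\]
As $a_2b_2$ is idempotent, $\chi_p=0$. The relations now give $\chi_qa_2=\chi_qb_2=0$, so $\chi_q=0$, a contradiction. Thus $\ell\leq1$ always, and each $a_1$ annihilates both spinors.

\smallskip\noindent\emph{Claim II. The map $\phi$ has rank at least two.}

Suppose $\phi=\chi(\cdot)y$. By \eqref{wave}, $R_y$ contains all the forms $w\mapsto\chi(w\sigma)$. Their common kernel in $\bW$ annihilates $\chi$ and so is isotropic. Hence $\dim R_y\geq r/2$, and by homogeneity $\dim R_v\geq r/2$ for all $v$. Thus \eqref{RT} is an equality of spaces of dimension $r/2$, for every pair of covectors to which it applies.

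Given independent $v,v'$, choose $q,q'$ with $q(v)=q'(v')=0$ and $q(v')=q'(v)=1$. Then $R_v=T(q,q')=T(q',q)=R_{v'}$. So $R\neq0$, although $\m$ is reduced.

\smallskip
If $\chi_p\neq0$, Claim I makes every $\chi_q$ a multiple of $\chi_p$, against Claim II. So $\phi$ takes values in $L=\ker p$, and $m=\dim L=D-1$ is at least $2$. In $\mathfrak{csp}(V)$, $D\geq4$, the elements of the form $p\otimes y$ make up a single line. By \eqref{rk1} we get $\bar\g_0=\gl(V)$.

Use Levi's theorem to lift $\fsl(V)$ to $\g_0$, and choose a complement of $L$ in $V$. Then $\fsl(L)$ acts orthogonally on $\bW$, hence on $\Sigma$ and on the space of solutions defined on $\Sigma$.

\smallskip\noindent\emph{Claim III. The map $\chi\colon L^*=V^*/\C p\to\Sigma_{\bar0}^*$ is $\fsl(L)$-equivariant and injective.}

Let $\tilde\chi$ come from another solution, and choose $q$ with $\chi_q\neq0$. By Claim I we may subtract a multiple of $\chi$ and assume $\tilde\chi_q=0$. If $\chi_{q'}\notin\C\chi_q$, then $\tilde\chi_{q'}=\tilde\chi_{q+q'}$ is a multiple both of $\chi_{q'}$ and of $\chi_q+\chi_{q'}$, so it is zero. Such $q'$ span $V^*$ by Claim II. The space of solutions is therefore one-dimensional, and $\fsl(L)$ acts trivially on it. Injectivity follows from the irreducibility of $L^*$.

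\smallskip
Thus $P=\chi(L^*)$ is an $m$-dimensional space whose non-zero elements are pure spinors. Its annihilator in $\bW$ is $C_p=\bigcap_qT(p,q)$.

\smallskip\noindent\emph{Claim IV. We have $C_p=0$, and $R_v=0$ for all $v\neq0$.}

For $c\in C_p$ and $\tau\in\Sigma_{\bar0}$ we have
\[
[w,\psi(c\tau)]=\phi(wc\tau)=\Gamma_p(w,c)\phi(\tau).
\]
Since $\phi$ maps onto $L$, this gives $C_p\subset R_v$ for $0\neq v\in L$. Conversely, by \eqref{RT}, $R_v$ annihilates $\chi_q$ whenever $q(v)\neq0$, and hence for all $q$. So $R_v=C_p$. By homogeneity this holds for all non-zero $p$ and $v$ with $p(v)=0$. As $D\geq3$, any two vectors lie in a common hyperplane. Therefore $R_v$ does not depend on $v\neq 0$ and equals $R=0$.

\smallskip\noindent\emph{Claim V. As an $\fsl(L)$-module, $\bW\simeq L\oplus L^*$, or else $m=4$ and $\bW\simeq\Lambda^2L$.}

Write $\Sigma^*=\Lambda Q$, with $\dim Q=r/2$ and $1\in P$. Then $P=\C\oplus P'$, where $P'$ consists of the elements without constant term. A pure spinor with constant term $1$ is the exponential of a bivector \cite{Chev}. Applying this to $1+t\eta$ for $\eta\in P'$ and all $t$, we find $\eta\in\Lambda^2Q$ and $\eta\wedge\eta=0$.

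A linear space of decomposable bivectors has the form $e\wedge Q'$, or $\Lambda^2Q'$ with $\dim Q'=3$. As $C_p=0$, no non-zero contraction annihilates $P'$. This leaves two cases.

In the first, $\dim Q=3$ and $P=\Sigma_{\bar0}^*$. Then $m=4$ and $\bW\simeq\Lambda^2P\simeq\Lambda^2L$.

In the second, $\dim Q=m$ and $P=\C\oplus(e\wedge Q)=e\cdot\bW$ for a pure spinor $e\in Q$. Suppose $m\geq3$. Then the multiples of $e$ are the only $e'\in\Sigma^*_{\bar1}$ with $e'\cdot\bW\subset P$. Indeed, in a model where $e=1$ and $P=\Lambda^1$, contractions exclude components of $e'$ of degree $\geq4$, and exterior multiplications exclude degree $2$. So $e$ is invariant. The map $w\mapsto ew$ is then an equivariant surjection $\bW\to P\simeq L^*$ with maximal isotropic kernel, and $\bW\simeq L\oplus L^*$.

If $m=2$, then $\bW\simeq P\otimes\Sigma_{\bar1}^*$ is either $L\oplus L^*$ or $S^2L\oplus\C$. Assume the latter. Since $T(p,q)\subset\Gamma_p(W)$ for all $q$, we have $[K_p,K_p]=0$. This gives, for any $m$, an embedding
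\begin{equation}\label{Kemb}
\ad\colon K_p\longrightarrow\bW^*\otimes L .
\end{equation}
So $K_p$ has only odd $\fsl(2)$-weights, and $W^*$ has a single line of $\fsl(L)$-invariants. Every irreducible $\fsl(3)$-module contains such a line, so $W^*$ is irreducible. The nilradical $p\otimes L\subset\fsl(V)$ preserves $\Gamma_p(W)$ and changes the parity of weights, so it annihilates $\Gamma_p(W)\simeq S^2L\oplus\C$. But its invariants in an irreducible module are irreducible under $\fsl(L)$. This contradiction proves the claim.

\smallskip
We can now identify $W$. Let $h$ be a coroot of $\fsl(L)$. Its eigenvalues on $\bW$ lie in $\{0,\pm1\}$. By \eqref{Kemb}, an eigenvector in $K_p$ with eigenvalue $\geq2$ would have the form $\lambda\otimes v$, against Claim IV. Hence all eigenvalues of $h$ on $W$ lie in $\{0,\pm1\}$, and as an $\fsl(V)$-module
\[
W=\bigoplus_{i=1}^D\Lambda^iV\otimes A_i .
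\]
A non-zero equivariant map $\Lambda^iV\otimes\Lambda^jV\to V$ exists only for $i+j=D+1$. It is unique up to scale, with $p$-component $\iota_p\alpha\wedge\beta\in\Lambda^DV\simeq\C$. By non-degeneracy, the bracket is given by perfect pairings between $A_i$ and $A_{D+1-i}$. Consequently $\bW\simeq\bigoplus_i\Lambda^{i-1}L\otimes A_i$. Claim V leaves three possibilities:
\begin{itemize}
\item[--] $D\geq4$ and $W=\Lambda^2V\oplus\Lambda^{D-1}V$;
\item[--] $D=3$ and $W=\Lambda^2V\otimes\C^2$, the pairing on $\C^2$ being necessarily skew;
\item[--] $D=5$ and $W=\Lambda^3V$.
\end{itemize}
These are rows 9, 10 and 11.
\end{proof}

\begin{proposition}\label{infmax}
The maximal transitive prolongations in rows 9--11 are as stated.
\end{proposition}

\begin{proof}
It is known that $E(3|6)$ and $E(5|10)\rtimes\C E$, with their consistent gradings, are the maximal transitive prolongations of their negative parts \cite{CK,Sh}.

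For row 9, recall that $HO(D|D)$ consists of the vector fields preserving $\omega=\sum dx_i\,d\xi_i$. With $\deg x_i=2$ and $\deg\xi_i=1$, it is a transitive prolongation of $\m$. The spaces $V$, $V^*$ and $\Lambda^2V$ have Hamiltonians $\xi_i$, $x_i$ and $\xi_i\xi_j$ respectively.

Since $D\geq4$, the subspace $\Lambda^2V$ is the span of the $w\in W$ with $\dim[w,W]\leq2$, so it is $\g_0$-stable. Thus $\Lambda^2V\oplus\g_{\geq0}$ is a subalgebra. It contains no non-zero ideal of $\g$ and is complementary to the abelian subalgebra $V\oplus V^*$. The realization theorem \cite{Sch} gives inclusions
\[
HO(D|D)\rtimes\C E\subset\g\subset W(D|D),
\]
with $V\oplus V^*$ acting by constant fields. Let $\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$ be the linear isotropy algebra of $\g$. It contains $\mathfrak{pe}(D)\oplus\C\,\mathrm{Id}$, and $\fl_{-1}$ consists of the skew maps $\alpha\colon V^*\to V$. We show that $\fl$ is no larger.

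Modulo $\mathfrak{pe}(D)$, an element of $\fl_0\subset\gl(V)\oplus\gl(V^*)$ has the form $(Z,0)$. Since $Z\alpha$ is skew for all $\alpha$, the map $Z$ is scalar. Modulo $\mathfrak{pe}(D)$, an element of $\fl_1$ is a skew map $\beta\colon V\to V^*$. Its bracket with $\alpha$ is $(\alpha\beta,(\alpha\beta)^T)$, which is congruent to $(2\alpha\beta,0)$. So $\alpha\beta$ is scalar for all $\alpha$, and taking $\alpha$ of rank two gives $\beta=0$.

As $\g$ is stable under constant fields, every $X\in\g$ now satisfies $L_X\omega=f\omega$ for some function $f$. Then $df\wedge\omega=0$, so $f$ is constant.
\end{proof}

\section{Classification of simple and maximal prolongations}\label{secfd}

In this section $\m$ is reduced, $D\geq2$, $\g_0$ is irreducible on $V$, $\g_1\neq0$ and $\dim\g<\infty$.

\subsection{The minimal ideal}
Every non-zero ideal of $\g$ is graded and meets $V$, hence contains $V$. So the ideal $\s$ generated by $V$ is the unique minimal ideal.

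\begin{proposition}\label{ideal}
Either $\s$ is simple, or $\g$ belongs to row 8, or case \textup{(iii)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Suppose first that $\s$ is abelian, so that $[V,[V,\g]]=0$. If $\s_{-1}\neq0$, it is an abelian $G_0$-submodule and (iii) holds. If $\s_{-1}=0$, then $[\g_1,V]=0$. Since $V$ contains no $\g_0$-stable line, Lemma \ref{vert} shows that $G_0$ is not reductive. The Lie algebra $\mathfrak u\neq0$ of its unipotent radical acts trivially on $V$. The last non-zero space $\mathfrak u^jW$ has $j\geq1$, and
\[
[\mathfrak u^jW,\mathfrak u^jW]\subset[\mathfrak u^{j-1}W,\mathfrak u^{j+1}W]=0.
\]
Again (iii) holds.

Suppose now that $\s$ is not abelian, so that $\g$ is semisimple. By \cite{K77,Cheng} there is a simple Lie superalgebra $\fk$ with
\[
\s=\fk\otimes\Lambda(n)\subset\g\subset(\der\fk\otimes\Lambda(n))\rtimes W(n),
\]
and $\g$ projects onto the constant fields in $W(n)$. By \cite[\S3.4]{AlS} we may assume that the grading comes from a grading of $\fk$, of depth $d\geq0$, and from degrees $k_i=\deg\xi_i$. Each $k_i$ is odd by consistency. Since $\g$ has non-zero elements of degree $-k_i$, we have $k_i\leq1$. Moreover
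\[
V=\fk_{-d}\otimes\prod_{k_j<0}\xi_j .
\]

Assume $k_i=1$ for some $i$. If $w\in W$ has component $\delta_w$ in $W(n)$, then $[w,\xi_iv]=\delta_w(\xi_i)v$ for $v\in V$. The function $\delta_w(\xi_i)$ has degree zero. Each of its non-constant monomials contains a generator of negative degree, and so annihilates $V$. Its constant term thus defines a non-zero element of $R$, a contradiction. Hence every $k_i$ is negative. From $d-\sum k_i=2$ we get $k_i=-1$ and $(d,n)=(2,0)$, $(1,1)$ or $(0,2)$. If $n=0$, then $\s$ is simple.

If $n>0$, the abelian subalgebra $\fk\otimes\xi_1\cdots\xi_n$ contains $V$ and is $\g_{\bar0}$-stable. So $[V,[V,\g_{\bar0}]]=0$. Then $[V,[V,\g_{\bar1}]]$ commutes with $W$ and vanishes too.

For $n=1$, the intersection $\fk_0\otimes\xi_1$ of $W$ with the radical of $\s$ is a non-zero abelian $G_0$-submodule. For $n=2$, the algebra $\fk=\fk_0=\s_0$ is a simple Lie algebra. Then $W=(\fk\otimes\C^2)\oplus Z$, where $Z\subset\xi_1\xi_2\langle\partial_1,\partial_2\rangle$ is the centralizer of $\s_0$ in $W$. If $Z\neq0$, then (iii) holds. If $Z=0$, then $\g$ is contained in the transitive prolongation of row 8, and so equals it. Here $\fk\not\simeq\fsl(2)$, since otherwise $\m$ would belong to row 10.
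\end{proof}

For the rest of the section $\s$ is simple, so $\s\subset\g\subset\der\s$. We use the classification of simple Lie superalgebras and of their derivations \cite{K77}. Apart from $\mathfrak{psl}(2|2)$, $\mathfrak{psq}(n)$ and $H(n)$, the quotient $\der\s/\s$ is zero or is spanned by one even diagonal derivation, which has degree zero. In those cases
\begin{equation}\label{ders}
\m=\s_{<0},\qquad\g=\der\s .
\end{equation}
Indeed, $\der\s$ is transitive: an element of degree $\geq0$ commuting with $\m$ generates an ideal inside $(\der\s)_{\geq0}$, whereas every non-zero ideal contains $\s$.

\subsection{Superalgebras of Cartan type}

\begin{proposition}\label{cartan}
If $\s$ is of Cartan type, then $\g$ belongs to row 6 or row 7.
\end{proposition}

\begin{proof}
We must consider $W(n)$ for $n\geq3$, $S(n)$ and $\tilde S(n)$ for $n\geq4$, and $H(n)$ for $n\geq5$. Up to isomorphism, their consistent gradings are given by odd integers $k_i=\deg\xi_i$. For $\tilde S(n)$ one needs $\sum k_i=0$, and for $H(n)$ the sum $c=k_i+k_{n+1-i}$ must not depend on $i$; see \cite[\S4.1]{AS}. As $\s_{-k_i}\neq0$, we have $k_i\leq1$. Since the depth is two, $I=\{i\mid k_i<0\}$ is not empty. We write $\xi_J=\prod_{j\in J}\xi_j$.

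\smallskip\noindent\emph{Case $\s=W(n)$, $S(n)$ or $\tilde S(n)$.}
If some $j\notin I$, the field $\xi_I\partial_j\in\s$ must have degree $\geq-2$. The type is then $(-1,1,\dots,1)$, which excludes $\tilde S(n)$. Put $U=\langle\partial_2,\dots,\partial_n\rangle$, so that $V=\xi_1U$. For $W(n)$ we get $W=U\oplus(U^*\otimes V)$, which is not reduced. For $S(n)$ the second summand is replaced by its traceless part, and we get row 6.

Suppose all $k_i<0$, which again excludes $\tilde S(n)$. For $S(n)$, take $k_j$ maximal and let $J$ be the complement of $j$. The inequality $\deg\xi_J\partial_j\geq-2$ forces $n=4$ and all $k_i=-1$. This is row 7. For $W(n)$, the fields $\xi_1\cdots\xi_n\partial_j$ force $n=3$ and all $k_i=-1$. Then $W\simeq V^*\oplus S^2V$ over $\fsl(3)$, and the only equivariant bracket is that of row 5. But $W(3)$, of dimension $24$, cannot contain $\mathfrak{pe}(4)$, of dimension $32$.

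\smallskip\noindent\emph{Case $\s=H(n)$.}
The Hamiltonian $\xi_J$, $1\leq|J|<n$, gives an element of degree $\sum_{j\in J}k_j-c$. Since $I\neq\emptyset$, we have $c\leq0$. If $c=0$, then $n$ is even and at least three $k_i$ equal $-1$. This gives an element of degree $-3$, so $c\leq-2$.

The product of two pairs $\xi_i\xi_{n+1-i}$ gives an element of degree $c$, hence $c=-2$. If $n\geq6$, multiplying by a further generator of negative degree gives degree $\leq-3$. So $n=5$. If one pair had degrees $(1,-3)$, its second member times the other pair would give degree $-3$. So all $k_i=-1$.

The outer derivations of $H(5)$ then have degrees $0$ and $-3$, and $\m=\s_{<0}$. Over $\so(5)$ we have $V=\C^5$ and $W\simeq\Lambda^2V$, and $V$ occurs once in $S^2W$. Thus $\m$ belongs to row 11, contrary to $\dim\g<\infty$.
\end{proof}

\subsection{Strange and basic superalgebras}

\begin{proposition}\label{classical}
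If $\s$ is strange or basic, then $\g$ belongs to one of rows 1--5.
\end{proposition}

\begin{proof}
The algebra $(\der\s)_{\bar0}$ is reductive. By irreducibility, $V$ lies in one simple ideal $\fl=\fl_{-2}\oplus\fl_0\oplus\fl_2$ of $\s_{\bar0}$, and the other ideals have degree zero. We have $\fl\not\simeq\fsl(2)$ because $D\geq2$, and $\mathrm G_2$ has no such grading. This excludes $\mathfrak{psl}(2|2)$, $\osp(4|2;\alpha)$ and $\mathfrak{ag}(2)$. Thus $E=E_\fl+z$, where $E_\fl$ is the grading element of $\fl$ and $z$ is central in $(\der\s)_{\bar0}$. The eigenvalues of $E$ on $\s_{\bar1}$ must be odd integers $\geq-1$.

For $\mathfrak{psq}(n)$ we have $z=0$ and $\s_{\bar1}\simeq\fl$, so the eigenvalues are even.

For $\mathfrak{spe}(n)$ we have $\s_{\bar1}=S^2\C^n\oplus\Lambda^2(\C^n)^*$. Write $\C^n=A\oplus B$, where $E$ has eigenvalue $t$ on $A$ and $t+2$ on $B$. From $S^2A$ we get $2t\geq-1$. The eigenvalue on $\Lambda^2B^*$ is then at most $-3$, so $\dim B=1$. From $A^*\otimes B^*$ we get $2t=-1$. This is row 5.

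If $\s$ is basic, $E$ preserves its invariant form, so the eigenvalues on $\s_{\bar1}$ are $\pm1$. There are four cases.
\begin{itemize}
\item[--] $\s=\fsl(M|N)$ or $\mathfrak{psl}(M|M)$, with $\fl=\fsl(M)$. The grading of $\fl$ is given by a splitting $\C^M=A\oplus B^*$, which determines $z$. If $A$ or $B$ is a line, then $\m=V\langle N\rangle$ is not reduced. Otherwise we get row 1.
\item[--] $\s=\osp(N|2a)$, with $\fl=\mathfrak{sp}(2a)$. Here $E_\fl$ has eigenvalues $\pm1$ on $\C^{2a}$. So $z=0$, and we get row 2.
\item[--] $\s=\osp(M|2N)$, with $\fl=\so(M)$ and $M\geq5$. Here $z=0$, so $E_\fl$ must have eigenvalues $\pm1$ on $\C^M$. Thus $\C^M=A\oplus A^*$ and we get row 3. The pair $(a,N)=(3,1)$ is excluded, since its negative part belongs to row 10.
\item[--] $\s=\mathfrak{ab}(3)$, with $\fl=\so(7)$. There is only one grading of $\fl$ of the required form, and we get row 4.
\end{itemize}
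In each case $\g$ is given by \eqref{ders}.
\end{proof}

\section{The classification}\label{secclass}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{corinf}]
Part (a) is Proposition \ref{jet}. In (b), case (i) holds if $\g_1=0$, by transitivity. Otherwise apply Theorem \ref{inf} and Proposition \ref{infmax} if $\dim\g=\infty$, and Section \ref{secfd} if $\dim\g<\infty$. Cases (ii) and (iii) exclude each other, because $W$ is irreducible in rows 7 and 8, and $[V,[V,\g]]\neq0$ in the other rows.

We prove (c). By Proposition \ref{jet}, $(D+1)\dim R\leq\dim W$. In every row, $W$ has one or two irreducible summands under the evident group of automorphisms, each of dimension greater than $\dim W/(D+1)$. Hence $R=0$.

Rows 9--11 are covered by Proposition \ref{infmax}. Let $\fq$ be the superalgebra in one of rows 1--8. It is a transitive prolongation, so $\fq\subset\g$. This rules out (i) and (iii). Therefore $\g$ is an entry of the table with the same negative part as $\fq$, and we must show that the two entries coincide.

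Suppose $\fq$ is in rows 1--6. Then $\g$ is not in row 7 or 8. We distinguish the remaining entries by the variety $Y\subset\mathbb P(V^*)$ on which $\Gamma_p$ has minimal rank. It is the Segre variety $\mathbb P^{a-1}\times\mathbb P^{b-1}$ in row 1, and the Veronese variety in row 2. It is the Grassmannian of planes in row 3 with $a\geq4$, and a three-dimensional quadric in row 4. In these cases $Y$ and $\dim W$ determine the entry. Otherwise $Y=\mathbb P(V^*)$, and $(D,\dim W)$ is one of
\[
(3,6N),\quad\big(D,\tfrac{D(D+3)}2\big),\quad(D,D^2+D-1),\quad\big(D,\tfrac{D(D+1)}2\big),\quad(5,10).
\]
These pairs are distinct in the ranges of the table.

Suppose $\fq$ is in row 7 or 8, so that $\g_0$ is irreducible on $W$. Then either $\g$ is in row 7 or 11, and $\h_0=0$; or $\g$ is in one of rows 2, 3, 4, 8, 10, and $W=W_1\otimes W_2$ under $\g_0\simeq\bar\g_0\oplus\h_0$. Recall that, over a simple Lie algebra, a tensor product of two modules of dimension $>1$ is never irreducible.

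If $\fq$ is in row 7, then $W$ is irreducible under $\fsl(4)$ and $(D,\dim W)=(10,20)$. These dimensions exclude row 11 and the entries with $\dim W_2=1$. So $\g$ is in row 7.

If $\fq$ is in row 8, then $\h_0\supset\fsl(2)$. Hence $W_2=W_3\otimes\C^2$, with $\ff\simeq W_1\otimes W_3$ as an $\ff$-module. It follows that $\dim W_1=D>3$, which happens only in row 8. Thus $\dim\g=\dim\fq$, and (c) is proved.

Corollary \ref{corinf} follows at once from (a)--(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corW}]
Let $\g_1\neq0$ and $D\geq2$. By Lemma \ref{vert}, $[\g_1,V]\neq0$. The $\g_0$-module $V$ is completely reducible, being a quotient of $S^2W$. So $[\g_1,V']=W$ for some irreducible submodule $V'$. Then
\[
V=[W,[\g_1,V']]\subset[[W,\g_1],V']\subset V',
\]
and $V$ is irreducible. Since $W$ has no non-zero abelian submodule, $\m$ is reduced and (iii) does not occur. The rows listed are those in which $W$ can be irreducible.
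\end{proof}

\begin{proof}[Proof of Corollary \ref{corspin}]
An irreducible spinor or semi-spinor module admits an equivariant pairing into $V$ with exactly one such module, and the pairing is unique up to scale \cite{AC}. The partner is the opposite semi-spinor if $4$ divides $D$, and the module itself otherwise. The bracket is therefore given by perfect pairings of multiplicity spaces, and there are three cases.
\begin{itemize}
\item[--] If $D$ is odd, then $W=\bS\otimes C$, with $C$ orthogonal or symplectic according to $D$. This module is $G_0$-irreducible.
\item[--] If $D\equiv2\pmod4$, then $W=(\bS^+\otimes C_+)\oplus(\bS^-\otimes C_-)$, with $C_\pm$ orthogonal or symplectic. The non-zero summands are non-abelian. They are irreducible and inequivalent under $\mathrm{Spin}(V)$ and the isometry groups of $C_\pm$.
\item[--] If $4$ divides $D$, then $W=(\bS^+\otimes C)\oplus(\bS^-\otimes C^*)$. An odd element of $\mathrm{Pin}(V)$ and a symmetric isomorphism $C\simeq C^*$ give an automorphism exchanging the summands. So $W$ is $G_0$-irreducible.
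\end{itemize}
In no case does $W$ have a non-zero abelian $G_0$-submodule. If $\g_1\neq0$, then $\m$ is therefore in Table \ref{tab}.

The form $\Gamma_p$ is degenerate exactly when $p$ is isotropic, so $\bar\g_0=\mathfrak{co}(V)$. This leaves row 2 with $a=2$, row 1 with $a=b=2$, row 4, and row 3 with $a=4$. The given $\so(V)\subset\g_0=\mathfrak{co}(V)\oplus\h_0$ projects trivially to $\h_0$, since otherwise $W$ would have a highest weight that is not spinorial. This gives the four cases. Conversely, in each of them the module $W$ determines $\m$ up to isomorphism, and Theorem \ref{main}(c) applies.
\end{proof}

Two examples show the limits of a classification by lists.

\begin{example}\label{wild}
Let $\m'=V\oplus W'$ be any reduced algebra with $D\geq4$ and $\g_0'$ irreducible on $V$. Put $W=W'\oplus V^*\oplus\Lambda^2V$, where the last two summands carry the bracket of row 9 and commute with $W'$. The resulting $\m$ is reduced, and $\g_0$ is irreducible on $V$.

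Let $\Sigma\subset HO(D|D)$ consist of the fields whose Hamiltonians depend only on the $\xi_i$. Since $V$ acts trivially on $\Sigma$, letting $W'$ act by zero makes it an $\m$-module. The projection $\Sigma\to V\oplus\Lambda^2V$ satisfies \eqref{gen}. By Lemma \ref{ext}, the quartic Hamiltonians give non-zero elements of $\g_1$. So every such $\m'$ occurs inside a reduced algebra with the same $V$ and with $\g_1\neq0$.
\end{example}

\begin{example}
A single central charge can make the prolongation of a spinorial algebra infinite-dimensional. Let $\bS=\C^2$ with its symplectic form $\epsilon$, and let $\delta$ be a non-degenerate symmetric form on $\C^4$. Choose an isotropic plane $I\subset\C^4$ and a skew form $\zeta$ with kernel $I$. Put $\m_{-1}=\bS\otimes\C^4$, $\m_{-2}=S^2\bS\oplus\C z$ and
\[
[s\otimes c,t\otimes d]=\delta(c,d)\,st+\epsilon(s,t)\zeta(c,d)\,z .
\]
Let $p$ be the coefficient of $z$. Its Clifford module is $\Sigma_{\bar0}=\bS$, $\Sigma_{\bar1}=I$, with $(t\otimes d)e=\delta(d,e)t$ for $e\in I$. For fixed $s\neq0$, the maps $\phi(t)=st$ and $\psi(e)=s\otimes e$ solve \eqref{wave}. By Theorem \ref{crit}, $\dim\g=\infty$.
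\end{example}

\section{Comparison with the Lie algebra case}\label{seccomp}

If $\m$ is a Lie algebra, the module $\Sigma$ in Theorem \ref{crit} is a character $p\in\m_{-1}^*$. For $y=\Phi(1)$, condition \eqref{gen} becomes $[a,y_{-j}]=p(a)y_{-j-1}$ for $j\geq1$. This is a form of the rank-one criterion of Doubrov and Radko \cite{DR}, itself derived from Tanaka's theorem.

In the super case characters give way to Clifford modules, and this accounts for the counterexample $E(5|10)$ in \cite{AS}. There $p\in\C^5$, the space $\bW=\Lambda^2(\C^5/\C p)$ is six-dimensional, $\Sigma=\Lambda^3(\C^5/\C p)\oplus(\C^5/\C p)$ is its spinor module, and $\Phi$ is exterior multiplication by $p$. Yet $\ad W$ contains no element of rank one.

For Lie algebras with $\g_0$ irreducible on $\g_{-1}$, Kruglikov \cite{Kr} proved that $\g_1=0$ unless $\m$ is the nilradical of a maximal parabolic subalgebra of a simple Lie algebra. Corollary \ref{corW} is an analogue for supertranslation algebras. Row 8 shows a difference between the two settings, since its minimal ideal is not simple.

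Finally, by \cite{KST}, a finite-dimensional $\g$ bounds the dimension of the symmetry superalgebra of any strongly regular distribution with symbol $\m$. Theorem \ref{crit} and Corollary \ref{corinf} determine the symbols to which that result applies.

\end{document}
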